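# Elimination in codimension two by a change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickenstein and Sturmfels determined the Chow form, the discriminant and the full discriminant of a toric variety of codimension two, together with their polygons. We derive these results from one identity for the resultant of two binary forms. The identity shows that a certain quotient of this resultant does not depend on the choice of lattice basis. The theorems then follow by moving one vector at a time onto a coordinate axis.

## 1. The theorems

We work over $\mathbb C$. The formulas have integer coefficients, so they hold over any field of characteristic zero. Write $a^+=\max(a,0)$ and $a^-=(-a)^+$, and let $0^0=1$. For $u=(u_1,u_2)$ put $u^\perp=(u_2,-u_1)$, so that $\langle b,u^\perp\rangle=\det(b,u)$.

Let $B=(b_{ik})$ be an integer $n\times2$ matrix whose rows $b_i$ sum to zero. Put $x^B=(\prod_i x_i^{b_{i1}},\prod_i x_i^{b_{i2}})$. Let $P_B$ be the convex polygon whose boundary consists of the vectors $b_i$ in counterclockwise order.

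For a matrix $y$ of indeterminates with rows $y_i=(y_{i1},y_{i2})$, define brackets $[ij]=\det(y_i,y_j)$ and binary forms in $z=(z_1,z_2)$:
$$\ell_i=\langle y_i,z\rangle,\qquad F_k=\prod_i\ell_i^{\,b_{ik}^+},\qquad G_k=\prod_i\ell_i^{\,b_{ik}^-}\qquad(k=1,2).$$
The forms $F_k$ and $G_k$ have the same degree. Put $\nu_{rs}=\min(|b_{r1}b_{s2}|,|b_{r2}b_{s1}|)$ if $b_r,b_s$ lie in opposite open quadrants, and $\nu_{rs}=0$ otherwise.

### The Chow form

Suppose $B$ has rank two. Let $X_B\subset\mathbb P^{n-1}$ be the closure of the set of torus points with $x^B=(1,1)$. Its ideal is the lattice ideal of $B$ [ES, §2].

The Chow form of a component of $X_B$ is the irreducible polynomial in $y$ that vanishes exactly when the line $z\mapsto(\ell_1(z):\dots:\ell_n(z))$ meets that component. Distinct components have distinct Chow forms [GKZ, §3.2]. Let $\mathrm{Ch}_B\in\mathbb Z[y]$ be their product, scaled to have content 1. The *Chow polygon* is the convex hull of the multidegrees, in $y_1,\dots,y_n$, of its terms.

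**Theorem A** [DS, Theorems 2.1 and 2.3]. *We have*
$$\mathrm{Ch}_B=\pm\frac{\operatorname{Res}(F_1-G_1,\;F_2-G_2)}{\prod_{r<s}[rs]^{\nu_{rs}}}.$$
*The Chow polygon is the image of $P_B$ under $u\mapsto\big(\max_{P_B}\det(b_i,\cdot)-\det(b_i,u)\big)_{i=1}^n$.*

### The discriminants

Now suppose that the columns of $B$ are a basis of $\ker_{\mathbb Z}A$, where $A$ is an integer $(n-2)\times n$ matrix. As in [DS, §4], assume that no $b_i$ is zero.

The *discriminant* $D_A$ is the irreducible equation in $\mathbb Z[x]$ of the dual variety $X_B^\vee$ if this is a hypersurface, and is $1$ otherwise. To define the *full discriminant* $E_A$, write $\mathrm{Ch}_B$ as a form of degree $d=\deg X_B$ in the brackets. Then replace $[ij]$ by the signed maximal minor of $A\operatorname{diag}(x)$ that omits columns $i,j$.

On each line through the origin that contains rows of $B$, choose a primitive vector $v$ and write these rows as $b_i=\lambda_iv$. Summing over them, put
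$$\alpha_v=\sum\lambda_i,\qquad \delta_v=\sum\lambda_i^-,$$
with the sign of $v$ chosen so that $\alpha_v\ge0$. The "relevant lines" of [DS] are those with $\delta_v>0$. We need three more objects.

- $\bar B$ is the matrix with one row $\alpha_vv$ for each line, and $Q_B=P_{\bar B}$.
- $D_v$ is the binomial $\prod_i x_i^{c_i}-\prod_i c_i^{c_i}$, where $c_i=\det(b_i,v)$, rescaled to an integer polynomial with content 1 and no monomial factor.
- The *residual resultant* is $r_B(x)=\operatorname{Res}(q_1,q_2)$. Here $q_k$ is obtained from $F_k-G_k$ by setting $y_i=x_ib_i$ and dividing by $\prod_v\langle v,z\rangle^{\delta_v|v_k|}$.

**Theorem B** [DS, Theorems 4.2 and 4.3]. *There are nonzero integers $\kappa,\kappa'$ and monomials $x^a,x^{a'}$ such that:*

*(a) $D_A=\kappa^{-1}x^a\,r_B(1/x_1,\dots,1/x_n)$.*

*(b) The Newton polygon of $D_A$ is the image of $Q_B$ under $u\mapsto\big(\det(b_i,u)-\min_{Q_B}\det(b_i,\cdot)\big)_{i=1}^n$.*

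*(c) $E_A=\kappa'x^{a'}D_A\prod_vD_v^{\delta_v}$.*

## 2. Earlier proofs and what is new

In [DS] the Chow form is found by decomposing a complete intersection and computing its local multiplicities. The Chow polygon and Theorem B rest on two major theorems of Gelfand, Kapranov and Zelevinsky: the prime factorization of $E_A$, and the description of its Newton polytope by regular triangulations [GKZ, Theorems 10.1.2 and 10.1.4].

The shortest later route I know to B(a,b) combines Kapranov's birational parametrization of the discriminant [K, CD] with the formula for the Newton polygon of a rational plane curve. That formula follows from tropical geometry [DFS, ST], or from intersection theory on a toric surface. D'Andrea and Sombra [DAS] proved it using a refined Kouchnirenko–Bernstein theorem. This route does not give the Chow form or B(c).

Esterov [E] reproved the general factorization of $E_A$ from a relative Kouchnirenko–Bernstein formula. Stienstra [S] obtained determinantal formulas for $\mathrm{Ch}_B$ and $E_A$ from quivers with superpotential.

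**What is new is the proof.** Lemma 1 shows directly that the quotient in Theorem A is independent of the lattice basis, before we know that it is a Chow form or even a polynomial. We may therefore put any chosen vector on an axis. This one step, used three times in Lemma 3, replaces the local multiplicity computation, the theory of secondary polytopes, and the prime factorization theorem. No tropical geometry, toric compactification or mixed volume is used either.

Several ideas are borrowed. Implicitization by resultants (Lemma 4) and reading off an edge after a monomial change of variables are classical. Identity (6) is Kapranov's [K], and is reproved here. Merging collinear rows appears in [DS, CC, CD]. Stienstra [S] also treats all torus translates of $X_B$ together, as our parameter $w$ does.

I do not treat the special determinantal formula [DS, Theorem 2.7] or the applications in [DS, §5].

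## 3. The identity

The resultant of binary forms is symmetric up to sign and multiplicative in each argument. It satisfies $\operatorname{Res}(c,G)=c^{\deg G}$ for a constant $c$, and $\operatorname{Res}(\ell_i,G)=\pm G(y_i^\perp)$. Factoring a form $H$ of positive degree gives Poisson's formula, $\operatorname{Res}(H,G)=\pm\prod_\tau G(\tau)$. Here $\tau$ runs over suitably scaled roots of $H$, with multiplicity.

In this section $B$ may have any rank and may have zero rows. Introduce variables $w=(w_1,w_2)$ and put
$$\phi_k=\frac{F_k}{G_k},\qquad H_k=F_k-w_kG_k,\qquad C_B(y;w)=\frac{\operatorname{Res}(H_1,H_2)}{\prod_{r<s}[rs]^{\nu_{rs}}}.$$
The resultant is homogeneous in each argument. So there is $\gamma\in\mathbb Z^n$ such that, for all nonzero scalars $\xi_i$,
$$C_B(\xi_1y_1,\dots,\xi_ny_n;\,w)=\xi^\gamma\,C_B(y;\,w/\xi^B).\tag{1}$$

**Lemma 1.** *Let $\tau$ run over the roots of $H_1$ over the algebraic closure of $\mathbb Q(y,w_1)$. For some integer $e$,*
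$$C_B=\pm w_1^e\prod_{b_{r1}>0>b_{s1}}[rs]^{\det(b_r,b_s)^+}\ \prod_{b_{i1}=0}H_1(y_i^\perp)^{b_{i2}^+}\ \prod_\tau\Big(1-\frac{w_2}{\phi_2(\tau)}\Big).\tag{2}$$

*Proof.* We have
$$H_1(y_i^\perp)=\prod_j[ji]^{b_{j1}^+}-w_1\prod_j[ji]^{b_{j1}^-}.\tag{3}$$
Since $[ii]=0$, the first term vanishes exactly when $b_{i1}>0$, and the second exactly when $b_{i1}<0$. In particular (3) is nonzero, so no $\ell_i$ vanishes at a root $\tau$. Poisson's formula and multiplicativity give
$$\operatorname{Res}(H_1,H_2)=\operatorname{Res}(H_1,F_2)\prod_\tau\frac{H_2(\tau)}{F_2(\tau)}=\pm\prod_iH_1(y_i^\perp)^{b_{i2}^+}\prod_\tau\Big(1-\frac{w_2}{\phi_2(\tau)}\Big).$$

The factors with $b_{i1}\neq0$ are, up to sign, monomials in $w_1$ and the brackets $[rs]$ with $b_{r1}>0>b_{s1}$. Only these brackets can occur in the denominator of $C_B$.

Fix such a pair, and put $p=b_{r1}b_{s2}$ and $q=-b_{s1}b_{r2}$. The factors $i=s$ and $i=r$ contain $[rs]$ to the powers $p^+$ and $q^+$. Also, $\nu_{rs}$ equals $\min(|p|,|q|)$ if $pq<0$, and $0$ otherwise. The net exponent is therefore
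$$p^++q^+-\nu_{rs}=(p+q)^+=\det(b_r,b_s)^+.\qquad\square$$

**Lemma 2 (change of basis).** *For $M\in GL_2(\mathbb Z)$, the functions $C_{BM}(y;w^M)$ and $C_B(y;w)$ agree up to sign and a Laurent monomial in $w$.*

*Proof.* The group is generated by two operations: swapping the columns, and adding the first column to the second. For the swap, the claim is clear from the definition of $C_B$.

The second operation preserves $H_1$, the determinants $\det(b_r,b_s)$, and the rows with $b_{i1}=0$. It replaces $w_2/\phi_2$ by $w_1w_2/(\phi_1\phi_2)$, and $\phi_1(\tau)=w_1$. So it preserves all three products in (2). $\square$

**Lemma 3.**

*(i) $C_B$ lies in $\mathbb Z[y,w]$, has content 1, and is divisible by no bracket.*

*(ii) Let $y$ be indeterminate, or numerical with $[ij]\ne0$ for all $i\neq j$. Then the Newton polygon of $C_B$ in $w$ is a translate of $P_B^\perp$.*

*(iii) Suppose that $b_i=\lambda_iv$ for $i\in I$, with $v$ primitive and $\alpha=\sum_I\lambda_i\ge0$. Put $\delta=\sum_I\lambda_i^-$ and $c_j=\det(b_j,v)$. Let $B'$ be obtained by replacing these rows with one row $b_0=\alpha v$. After setting $y_i=y_0$ for all $i\in I$, we have, for some $m\in\mathbb Z^2$,*
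$$C_B=\pm w^m\,C_{B'}\cdot\Big(\prod_{j\notin I}[j0]^{c_j^+}-w^{v^\perp}\prod_{j\notin I}[j0]^{c_j^-}\Big)^{\delta}.$$

*Proof.* (i) The brackets $[rs]$, $r<s$, are distinct primes of $\mathbb Z[y,w]$. To find the exponent of $[rs]$ in $C_B$, we may assume by Lemma 2 that $b_{r1}=0$. Then $\nu_{rs}=0$, so $[rs]$ is not in the denominator. This holds for every bracket, so $C_B$ is a polynomial.

In the same basis, set $w_2=0$ in (2). The last product becomes $1$, and the first does not contain $[rs]$. By (3), each $H_1(y_i^\perp)$ in the middle product is linear in $w_1$, and its two coefficients are coprime bracket monomials. So neither $[rs]$ nor a prime number divides $C_B$.

(ii) A lattice polygon, possibly a segment or a point, is determined up to translation by the lattice lengths of the faces on which the primitive functionals $\langle v,\cdot\rangle$ are minimal. For $P_B^\perp$ this length is $\sum\lambda_i^+$, summed over the rows of the form $b_i=\lambda_iv$.

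To compute the length for $C_B$, we may assume by Lemma 2 that $v=(0,1)$. Again set $w_2=0$ in (2). What remains is a nonzero multiple of $w_1^e$, times $\sum\lambda_i^+$ factors that are linear in $w_1$ with both coefficients nonzero. So this face has the same length.

(iii) Choose $M\in SL_2(\mathbb Z)$ with $vM=(0,1)$. Its first column is $v^\perp$. By Lemma 2 we may therefore assume $v=(0,1)$, so that $c_j=b_{j1}$ and $w^{v^\perp}=w_1$.

The rows being merged now lie on the second axis. So $B$ and $B'$ give the same denominator and the same $H_1$, while $H_2=\ell_0^{\delta}H_2'$. Hence $C_B=\pm C_{B'}\,H_1(y_0^\perp)^\delta$, and (3) gives the claim. $\square$

**Lemma 4.** *Let $B$ have rank two, let $y$ be numerical with $[ij]\neq0$ for all $i\ne j$, and let $w\in(\mathbb C^*)^2$. Then $C_B(y;w)=0$ if and only if $w=\phi(z)$ for some $z\in\mathbb P^1$. If this $z$ is unique and $d\phi_1(z)\ne0$, then $\partial C_B/\partial w_2\ne0$ at $(y;w)$.*

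*Proof.* The forms $F_k,G_k$ are coprime, so $H_k(z)=0$ means $\phi_k(z)=w_k$. This gives the first claim.

For fixed $w_1$, Poisson's formula writes $C_B$ as a nonzero constant times $\prod_\tau(F_2(\tau)-w_2G_2(\tau))$. Under the further hypotheses, $z$ is a simple root of $H_1$ and only the factor $\tau=z$ vanishes. Its derivative in $w_2$ is $-G_2(z)\neq0$. $\square$

## 4. Proof of Theorem A

Put $C(y)=C_B(y;1,1)$. By (1), the coefficient of $w^m$ in $C_B$ has multidegree $\gamma-Bm$. Since $B$ has rank two, these coefficients are exactly the multihomogeneous components of $C$. By Lemma 3(i), $C$ has content 1 and no bracket factor.

The Chow form has no bracket factor either, because a general line through any torus point has all brackets nonzero. So it suffices to compare $C$ and $\mathrm{Ch}_B$ on the open set $U$ where all brackets are nonzero.

*Zeros.* For $y\in U$, the point $(\ell_1(z):\dots:\ell_n(z))$ has at most one zero coordinate. If it lies on $X_B$, then $F_k(z)=G_k(z)$, so $\phi(z)=(1,1)$. Conversely, if $\phi(z)=(1,1)$, then $\ell_i(z)$ can vanish only when $b_i=0$. Such a coordinate is unconstrained on $X_B$, so the point lies on $X_B$. By Lemma 4, $C$ and $\mathrm{Ch}_B$ have the same zeros in $U$.

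*Multiplicities.* Take a torus point on any component of $X_B$, and a general line $y$ through it. The lines through the point form a $\mathbb P^{n-2}$ and $\dim X_B=n-3$, so this line meets $X_B$ nowhere else. Also $d\phi_1\neq0$ at the point, since $\phi_1$ is the restriction of a nonconstant monomial to a general line. Lemma 4 gives $\partial C_B/\partial w_2\neq0$ at $(y;1,1)$, and differentiating (1) in $\xi$ gives $dC(y)\ne0$. So the Chow form of this component divides $C$ exactly once. Hence $C=\pm\mathrm{Ch}_B$.

*The polygon.* We have $Bu^\perp=(\det(b_i,u))_i$. So by Lemma 3(ii), the convex hull of the multidegrees $\gamma-Bm$ is a translate of the stated polygon. It remains to see that each coordinate has minimum $0$ on the Chow polygon. The set $X_B\cap\{x_i=0\}$ has codimension at least two in the hyperplane $\{x_i=0\}$, so a general line in that hyperplane misses it. Thus $\mathrm{Ch}_B$ has a term not involving $y_i$. $\square$

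## 5. Proof of Theorem B

Write $\doteq$ for equality up to a nonzero constant and a Laurent monomial in $x$. Put
$$w=(x_1/\lambda_1,\dots,x_n/\lambda_n)^B.\tag{4}$$
The columns of $B$ extend to a basis of $\mathbb Z^n$, so $w_1,w_2$ are part of a coordinate system on $(\mathbb C^*)^n$.

To the row $\alpha_vv$ of $\bar B$ attach the vector $\bar y_v=v$. These vectors have nonzero brackets. Denote the resulting forms by $\bar F_k,\bar G_k$, and put
$$R(w)=C_{\bar B}(\bar y;w),\qquad \psi_k=\bar F_k/\bar G_k=\prod_v\langle v,z\rangle^{\alpha_vv_k}.$$
Cancelling the common factors in the definition of $q_k$ gives $q_k(1/x)\doteq\bar F_k-w_k\bar G_k$. Hence
$$r_B(1/x)\doteq R(w).\tag{5}$$

**(a)** Let $s$ be a torus point with $s^B=(1,1)$. A hyperplane $x$ is tangent to $X_B$ at $s$ exactly when $(x_is_i)_i\in\ker A$, that is, when $x_is_i=\langle b_i,z\rangle$ for some $z$ and all $i$. Since no $b_i$ is zero, those $z$ with all $\langle b_i,z\rangle\neq0$ give a dense subset of $X_B^\vee$. For such $z$, eliminating $s$ leaves the condition $w=\psi(z)$.

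So the cone over $X_B^\vee$ is the closure of $\Gamma\times(\mathbb C^*)^{n-2}$, where $\Gamma=\psi(\mathbb P^1)\cap(\mathbb C^*)^2$. In particular, no variable divides $D_A$.

If $\bar B=0$, then $\Gamma$ is a point and $D_A=1=R$. Otherwise $\bar B$ has rank two, because its nonzero rows are pairwise independent and sum to zero. Then both $\psi_k$ are nonconstant and $\Gamma$ is an irreducible curve. With $z=(1,t)$,
$$\frac{\psi_1'}{\psi_1}+t\,\frac{\psi_2'}{\psi_2}=\sum_v\frac{\alpha_v(v_1+tv_2)\,v_2}{v_1+tv_2}=\sum_v\alpha_vv_2=0.\tag{6}$$
Thus a general point of $\Gamma$ determines $t$ through its tangent direction, and so has only one preimage. By Lemma 4, $R$ vanishes in $(\mathbb C^*)^2$ exactly on $\Gamma$, and to order one. In both cases,
$$D_A\doteq R(w).\tag{7}$$
With (5), this proves (a) up to $\doteq$.

**(b)** By Lemma 3(ii), the Newton polygon of $R$ is a translate of $Q_B^\perp$. The substitution (4) sends the exponent $u^\perp$ to $(\det(b_i,u))_i$. So by (7), the Newton polygon of $D_A$ is a translate of the stated polygon. The two coincide because no variable divides $D_A$.

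**(c)** The signed maximal minors of $A$ are $g\det(b_i,b_j)$ for a fixed nonzero integer $g$. Those of $A\operatorname{diag}(x)$ are therefore $g\,x_1\cdots x_n\det(b_i/x_i,b_j/x_j)$. By Theorem A and (1),
$$E_A=(g\,x_1\cdots x_n)^d\,\mathrm{Ch}_B(b_1/x_1,\dots,b_n/x_n)\doteq C_B(b_1/\lambda_1,\dots,b_n/\lambda_n;\,w).\tag{8}$$

On the right, all rows on the line of $v$ carry the same vector $y_i=v$. Merge them by Lemma 3(iii), one line at a time. This is allowed because that identity is polynomial in $y$. After the last line we are left with $R(w)$.

Up to a nonzero constant, the line of $v$ splits off the $\delta_v$-th power of $w^{v^\perp}-\prod_j\det(y_j,v)^{c_j}$. Earlier merges do not change this product, since $c_j=\det(b_j,v)$ is additive in $b_j$. So we may compute it with the original rows, and the factor is
$$\prod_j(x_j/\lambda_j)^{c_j}-\prod_j(c_j/\lambda_j)^{c_j}\doteq D_v.$$
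With (7), this gives $E_A\doteq D_A\prod_vD_v^{\delta_v}$.

Finally, $r_B$ and $E_A$ lie in $\mathbb Z[x]$, while $D_A$ and the $D_v$ have content 1 and no monomial factor. By Gauss's lemma the constants $\kappa,\kappa'$ are integers. Comparing exponents shows that $a,a'\geq0$. $\square$

## 6. Two remarks

**The Newton polygon of $E_A$.** The edges of $P_B$ parallel to $v$ are $(\alpha_v+\delta_v)v$ and $-\delta_vv$. So $P_B=Q_B+\sum_v\delta_v[0,v]$ up to translation. By Theorems A and B, the Newton polygon of $E_A$ is therefore a translate of $(d,\dots,d)$ minus the Chow polygon. By (8) it is also contained in that polygon, so the two are equal. This is the polygon described in [DS, Theorem 3.4].

**The normalization of $D_v$.** Formula (4.1) of [DS] does not divide $D_v$ by its content. With that normalization, B(c) holds with a rational constant $\kappa'$, which need not be an integer. For example, take the rows $\pm(1,0),\pm(0,1),\pm(1,2)$, and $A$ with $g=\pm1$. Formula (2) at $y=B$ and $w_2=0$ gives $\pm4w_1^e(1-w_1)$, so $E_A$ has a coefficient $\pm4$. But the product of the three undivided binomials has content $16$.
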